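\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\rr}[1]{\mathrm{#1}}
\newcommand{\cc}[1]{\mathcal{#1}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\QH}{\mathbb{Q}^{\mathrm{H}}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\KV}{K_0(\mathrm{Var}/\mathbb{A}^1)}
\newcommand{\ExpM}{\mathcal{E}xp\mathcal{M}_{\mathbb{C}}}

\title[Crepant invariance via the graph of the potential]{Crepant invariance of irregular Hodge numbers via the graph of the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
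Qin extended the Batyrev--Kontsevich theorem to Landau--Ginzburg models: crepant pairs with non-degenerate functions have the same irregular Hodge numbers, and the same class in the localized Grothendieck ring of varieties with exponentials. We give a short proof of both statements. The closure of the graph of a non-degenerate function is a smooth variety, proper over the affine line, and adjunction turns a crepant equivalence of pairs into a $K$-equivalence of graphs. The rest is one blow-up computation, weak factorization, and a comparison of weights.
\end{abstract}
\maketitle

\section{Introduction}
Two birational smooth projective Calabi--Yau varieties have equal Betti numbers, by Batyrev \cite{Bat99}, and equal Hodge numbers, by Kontsevich \cite{Kon95} and Denef--Loeser \cite{DL99}. What the proofs use is that the two varieties are $K$-equivalent, that is, their canonical divisors agree on a common resolution.

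Mirror symmetry for Fano varieties leads to the same question for Landau--Ginzburg models $(U,f)$, in which a smooth quasi-projective complex variety $U$ carries a regular function $f$. The role of the Hodge numbers is then played by the irregular Hodge numbers
$$
h^\alpha(U,f,k)=\dim\rr{gr}^\alpha_{F_{\rr{irr}}}\rr{H}^k_{\rr{dR}}(U,f),\qquad \alpha\in\bb{Q}.
$$
Here $\rr{H}^k_{\rr{dR}}(U,f)=\bb{H}^k(U,(\Omega^\bullet_U,\rr{d}+\rr{d}f))$, and $F_{\rr{irr}}$ is the irregular Hodge filtration, which goes back to Deligne; see \cite{Yu14,ESY17}. Qin \cite{Qin26} recently proved an invariance theorem for these numbers. Our purpose is to give a simpler proof of it.

\subsection{Main result}
Non-degenerate functions and crepant equivalences are defined in Definitions~\ref{defn:nondeg} and~\ref{defn:crepant}. The pole divisors may be non-reduced, and the functions need not extend to morphisms to $\bb{P}^1$.

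\begin{thm}[{cf.\ \cite[Thm.~1.1]{Qin26}}]\label{thm:main}
Let $(X,D_X,f)$ and $(Y,D_Y,g)$ be crepant pairs with non-degenerate functions, and put $U=X\setminus|D_X|$ and $V=Y\setminus|D_Y|$. For every $k$, the exponential mixed Hodge structures $\rr{H}^k(U,f)$ and $\rr{H}^k(V,g)$ are isomorphic. In particular, $h^\alpha(U,f,k)=h^\alpha(V,g,k)$ for all $\alpha$ and $k$.
\end{thm}

We also prove the motivic form of Qin's theorem. It holds in the localized Grothendieck ring $\ExpM$ of varieties with exponentials, with no completion.

\begin{thm}[{\cite[Thm.~1.3]{Qin26}}]\label{thm:motivic}
Under the same assumptions, $[U,f]=[V,g]$ in $\ExpM$.
\end{thm}

\subsection{Outline of the proof}
We replace $U$ and $V$ by the closures $M\subset X\times\bb{A}^1$ and $N\subset Y\times\bb{A}^1$ of the graphs of $f$ and $g$.

\medskip
\noindent\textit{Step 1.}
The variety $M$ is smooth, and it is proper over $\bb{A}^1$. It is the union of $U$ and a product $B\times\bb{A}^1$, which contributes nothing to either invariant. By adjunction, $K_M$ is the pullback of $K_X+D_X$. Hence $M$ and $N$ are $K$-equivalent over $\bb{A}^1$.

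\medskip
\noindent\textit{Step 2.}
Batyrev's stringy class is unchanged by a blow-up. By weak factorization, $M$ and $N$ therefore have the same class over $\bb{A}^1$, once the classes of projective spaces are inverted. This gives Theorem~\ref{thm:motivic}. Passing to Hodge modules on $\bb{A}^1$ and separating the weights gives Theorem~\ref{thm:main}.

\begin{rmk}
The proof in \cite{Qin26} makes $f$ proper through a tower of crepant blow-ups, built by induction on the pole orders. It applies the change of variables formula of Cluckers and Loeser \cite{CL10} to each blow-up, and again to compare the two towers. To reach the Hodge numbers, it shows that the Hodge realization and the irregular Hodge polynomial respect Thom--Sebastiani products, and it invokes a purity theorem of Qin and Zhang \cite[Prop.~5.2.1]{QZ26}.

Here the single hypersurface $M$ replaces both the tower and the purity theorem. We need no arc spaces, no motivic integrals and no Thom--Sebastiani theorem. The one general theorem that we use and \cite{Qin26} does not is weak factorization, which takes the place of \cite{CL10}. Our other inputs are resolution of singularities and the basic Hodge theory listed in \S\ref{sec:hodge}.
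\end{rmk}

The tools are not new. The hypersurface $M$ is the incidence variety that Katz used to estimate exponential sums \cite{Kat80}. The stringy class is due to Batyrev \cite{Bat98}, and combining it with weak factorization is a known way to prove the Batyrev--Kontsevich theorem; see \cite{Wan02,Kaw17}. We carry out that argument in full over $\bb{A}^1$. Our contribution is the observation that adjunction on Katz's variety reduces Qin's theorem to it.

\subsection{Organization}
Section~\ref{sec:crepant} contains the definitions and Step~1. Section~\ref{sec:recollections} states the results that we quote. Section~\ref{sec:proof} contains Step~2 and the proofs of the two theorems. We work over $\bb{C}$, and smooth varieties are taken to be irreducible.

\section{Crepant equivalences}\label{sec:crepant}
In this section, we attach a smooth graph to each non-degenerate function and compare the graphs of crepant pairs.

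\subsection{Non-degenerate functions and their graphs}

\begin{defn}\label{defn:nondeg}
Let $X$ be a smooth projective variety and $D=\sum m_iD_i$ an effective divisor with simple normal crossing support. Let $s_0,s_\infty$ be sections of $\cc{O}_X(D)$ with $\operatorname{div}(s_\infty)=D$, and put $f=s_0/s_\infty$ on $U=X\setminus|D|$. We call $(X,D,f)$ a \textit{pair with a non-degenerate function} if the zero scheme $Z(s_0)$ is transversal to $D$. This means that at each point of
$$
B:=Z(s_0)\cap|D|,
$$
local equations of $Z(s_0)$ and of the $D_i$ through that point form part of a coordinate system.
\end{defn}

Let $t$ be the coordinate on $\bb{A}^1$. The \textit{graph} of $(X,D,f)$ is the closed subscheme
$$
M:=\{s_0-t\,s_\infty=0\}\subset X\times\bb{A}^1 .
$$
We write $p\colon M\to X$ and $t\colon M\to\bb{A}^1$ for the projections. The second is projective because $X$ is.

\begin{lem}\label{lem:graph}
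The graph has the following properties.
\begin{enumerate}
\item The map $p$ identifies $(p^{-1}(U),t)$ with $(U,f)$, and $M\setminus p^{-1}(U)=B\times\bb{A}^1$.
\item $M$ is a smooth variety and $p$ is birational.
\item $K_M\sim p^*(K_X+D)$.
\end{enumerate}
\end{lem}

\begin{proof}
The equation of $M$ reads $t=f$ over $U$ and $s_0=0$ over $|D|$. This gives (1), and shows that $M$ is smooth over $U$. Near a point of $B$, transversality provides coordinates on $X$ and a trivialization of $\cc{O}_X(D)$ in which the equation is
$$
y-t\prod_i x_i^{m_i}=0 .
$$
Its derivative with respect to $y$ is $1$. So $M$ is smooth of pure dimension $n=\dim X$. Since $\dim(B\times\bb{A}^1)\le n-1$, the open set $p^{-1}(U)$ is dense, and (2) follows. Finally, $M$ is the divisor of a section of $\pr_1^*\cc{O}_X(D)$, and $K_{X\times\bb{A}^1}\sim\pr_1^*K_X$. Hence (3) is the adjunction formula.
\end{proof}

\subsection{Graphs of crepant pairs}

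\begin{defn}\label{defn:crepant}
Pairs with non-degenerate functions $(X,D_X,f)$ and $(Y,D_Y,g)$ are \textit{crepant} if some smooth projective variety $Z$ admits birational morphisms $\varphi\colon Z\to X$ and $\psi\colon Z\to Y$ such that $f\circ\varphi=g\circ\psi$ as rational functions and
$$
\varphi^*(K_X+D_X)\sim\psi^*(K_Y+D_Y).
$$
\end{defn}

We ask only for linear equivalence, so the case of an equality of divisors is included.

For a proper birational morphism $\pi\colon W\to M$ of smooth varieties, let $K_{W/M}$ be the divisor of its Jacobian determinant. It is effective, $\pi$-exceptional, and linearly equivalent to $K_W-\pi^*K_M$.

Let $M$ and $N$ be the graphs of two crepant pairs. By Lemma~\ref{lem:graph}, the map $\psi\circ\varphi^{-1}$ induces a birational map $M\dashrightarrow N$. It commutes with $t$, because $f\circ\varphi=g\circ\psi$.

\begin{lem}\label{lem:K-equivalence}
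Let $W$ be a smooth variety with proper birational morphisms to $M$ and $N$ that are compatible with $M\dashrightarrow N$. Then $K_{W/M}=K_{W/N}$.
\end{lem}

\begin{proof}
The equality on a smooth proper modification of $W$ pushes forward to the equality on $W$. We may therefore assume that $W\dashrightarrow Z$ is a morphism. By Lemma~\ref{lem:graph}(3) and crepancy, the pullbacks of $K_M$ and $K_N$ to $W$ are linearly equivalent. Thus
$$
K_{W/M}-K_{W/N}=\operatorname{div}(u)
$$
for a rational function $u$. The poles of $u$ are components of $K_{W/N}$, so they are exceptional over $N$. Viewed on the smooth variety $N$, the function $u$ then has no polar divisor. It is therefore regular on $N$, and hence on $W$. This shows $K_{W/M}\ge K_{W/N}$, and the reverse inequality follows by symmetry.
\end{proof}

\section{Recollections on Grothendieck groups, factorization and weights}\label{sec:recollections}
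In this section, we fix notation and state the general results used in the proof.

\subsection{The Grothendieck group of varieties over the line}\label{sec:groups}
The group $\KV$ is generated by the isomorphism classes $[S,h]$ of varieties $S$ with a morphism $h\colon S\to\bb{A}^1$. The relations are $[S,h]=[T,h]+[S\setminus T,h]$ for $T\subset S$ closed. It is a module over the polynomial ring $\bb{Z}[\LL]$, with $\LL\cdot[S,h]=[S\times\bb{A}^1,h\circ\pr_1]$. Put
$$
R:=\bb{Z}[\LL]\Bigl[\frac{\LL-1}{\LL^a-1}:a\ge1\Bigr]\subset\bb{Q}(\LL),
\qquad
\cc{K}:=\KV\otimes_{\bb{Z}[\LL]}R .
$$
In other words, $\cc{K}$ is obtained by inverting the polynomials $1+\LL+\dots+\LL^{a-1}$.

One obtains $\ExpM$ from $\KV$ by imposing the relations $[S\times\bb{A}^1,\pr_2]=0$ and inverting $\LL$ and all $\LL^a-1$ with $a\geq 1$; see \cite[\S1.1]{CLL16}. So there is a homomorphism $\cc{K}\to\ExpM$ sending $[S,h]$ to $[S,h]$. We will not use the ring structure of $\ExpM$.

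\subsection{Weak factorization}
A smooth subvariety $C$ has \textit{simple normal crossings} with a divisor $E$ if, Zariski locally, there are \'etale coordinates in which each component of $E$ is a coordinate hyperplane and $C$ is an intersection of coordinate hyperplanes.

\begin{thm}[{\cite[Thms.~0.1.1 and~0.3.1]{AKMW02}, \cite{Wlo09}}]\label{thm:factorization}
A birational map $T\dashrightarrow T'$ of smooth projective varieties factors through smooth projective varieties as
$$
T=T_0\dashrightarrow T_1\dashrightarrow\dots\dashrightarrow T_l=T',
$$
with an index $r$ and possibly empty simple normal crossing divisors $F_i\subset T_i$ such that the following hold.
\begin{enumerate}
\item The maps $T_i\dashrightarrow T$ for $i\le r$ and $T_i\dashrightarrow T'$ for $i\ge r$ are morphisms, and their exceptional divisors lie in $F_i$.
\item Of any two consecutive varieties, one is the blow-up of the other, say of $T_i$, along a smooth center that has simple normal crossings with $F_i$.
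\end{enumerate}
\end{thm}

The theorem is often stated for a common open subset whose complements in $T$ and $T'$ are simple normal crossing divisors. Hironaka's principalization reaches that situation from both ends by blow-ups as in (2).

\subsection{Exponential mixed Hodge structures}\label{sec:hodge}
Let $\QH_S\in\rr{D}^b\rr{MHM}(S)$ be the constant complex of mixed Hodge modules on $S$, normalized so that its underlying complex is $\bb{Q}_S$ in degree $0$. We write $\cc{H}^k$ for cohomology objects in $\rr{MHM}$. From Saito's theory \cite[\S4]{Sai90} we use the six operations and two facts about weights.
\begin{itemize}
\item[(W1)] Mixed Hodge modules have finite length. The simple ones are pure, and the pure ones are semisimple.
\item[(W2)] If $S$ is smooth and $h\colon S\to\bb{A}^1$ is projective, then $\cc{H}^kh_*\QH_S$ is pure of weight $k$.
\end{itemize}
By the localization triangle, there is a homomorphism
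$$
\chi\colon\KV\to K_0(\rr{MHM}(\bb{A}^1)),\qquad
[S,h]\mapsto\sum_k(-1)^k[\cc{H}^kh_!\QH_S].
$$
Since $\rr{R}\Gamma_c(\bb{A}^1,\QH)=\bb{Q}(-1)[-2]$, it is $\bb{Z}[\LL]$-linear when $\LL$ acts on the target by the Tate twist $(-1)$.

Exponential mixed Hodge structures form the image of an exact projector $\Pi$ of $\rr{MHM}(\bb{A}^1)$ that kills the constant modules \cite[\S4]{KS11}. Those of a Landau--Ginzburg model are
$$
\rr{H}^k(U,f):=\Pi\,\cc{H}^kf_*\QH_U .
$$
The filtered de Rham fiber functor sends $\rr{H}^k(U,f)$ to $(\rr{H}^k_{\rr{dR}}(U,f),F_{\rr{irr}})$; see \cite{ESY17} and \cite[Appendix]{FSY22}. So the isomorphism class of $\rr{H}^k(U,f)$ determines the numbers $h^\alpha(U,f,k)$. We need nothing else about the irregular Hodge filtration.

\section{Invariance of irregular Hodge numbers}\label{sec:proof}
In this section, $M$ and $N$ denote the graphs of the crepant pairs $(X,D_X,f)$ and $(Y,D_Y,g)$. We compare first their classes and then their Hodge modules.

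\subsection{Proof of Theorem~\ref{thm:motivic}}
Let $W$ be a smooth variety with a morphism $h\colon W\to\bb{A}^1$. Let $\Delta=\sum_{i\in I}(a_i-1)E_i$, where $\sum E_i$ is a simple normal crossing divisor and the $a_i$ are positive integers. For $J\subset I$, let $E_J^\circ$ be the set of points that lie on $E_i$ exactly when $i\in J$. The \textit{stringy class} of $(W,\Delta)$ is
$$
\St(W,\Delta):=\sum_{J\subset I}[E_J^\circ,h]\prod_{j\in J}\frac{\LL-1}{\LL^{a_j}-1}\in\cc{K}.
$$
The sum may be computed on any finer partition of $W$ into locally closed subsets. A component with $a_i=1$ contributes the factor $1$, so it may be added or omitted. In particular, $\St(W,0)=[W,h]$.

\begin{lem}\label{lem:blow-up}
Let $\pi\colon W'\to W$ be the blow-up along a smooth center $C$ that has simple normal crossings with $\sum E_i$, and equip $W'$ with $h\circ\pi$. Then
$$
\St(W',\pi^*\Delta+K_{W'/W})=\St(W,\Delta).
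$$
\end{lem}

\begin{proof}
The divisor $\Delta'=\pi^*\Delta+K_{W'/W}$ is effective with simple normal crossing support, and nothing changes outside $C$. Cover $C$ by finitely many Zariski open subsets of $W$ with \'etale coordinates $x_1,\dots,x_n$ in which
$$
C=\{x_1=\dots=x_c=0\},\qquad \Delta=\sum_{j=1}^n(b_j-1)\operatorname{div}(x_j),\qquad b_j\ge1 .
$$
Partition $C$ into finitely many locally closed pieces $S$, each contained in one chart, such that every $x_j$ vanishes either everywhere or nowhere on $S$. It suffices to show that $S$ and $\pi^{-1}(S)$ contribute equally.

We have $\pi^{-1}(S)=S\times\bb{P}^{c-1}$, and $h\circ\pi$ is pulled back from $S$. The exceptional divisor has coefficient
$$
\sum_{j\le c}(b_j-1)+(c-1)=b-1,\qquad b:=b_1+\dots+b_c,
$$
in $\Delta'$. For $j\le c$, the strict transform of $\{x_j=0\}$ cuts out the $j$-th coordinate hyperplane of $\bb{P}^{c-1}$. For $j>c$, the strict transform is the full preimage. These last divisors give the same factor on both sides, and we omit it.

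Put $w_j=(\LL-1)/(\LL^{b_j}-1)$. The contribution of $S$ is $w_1\cdots w_c\,[S,h]$. For a non-empty $J\subset\{1,\dots,c\}$, the points of $\bb{P}^{c-1}$ whose non-zero coordinates are indexed by $J$ form a torus of dimension $|J|-1$. So the contribution of $\pi^{-1}(S)$ is $[S,h]$ times
$$
\frac{\LL-1}{\LL^b-1}\sum_{J\ne\emptyset}(\LL-1)^{|J|-1}\prod_{j\le c,\ j\notin J}w_j
=\frac{w_1\cdots w_c}{\LL^b-1}\sum_{J\ne\emptyset}\ \prod_{j\in J}(\LL^{b_j}-1)
=w_1\cdots w_c .
$$
The last equality holds because the sum is $\prod_{j\le c}\LL^{b_j}-1=\LL^b-1$. We may compute in $\bb{Q}(\LL)$ since both ends lie in the subring $R$.
\end{proof}

\begin{prop}\label{prop:classes}
We have $[M,t]=[N,t]$ in $\cc{K}$.
\end{prop}

\begin{proof}
Take the closure of $M$ in $X\times\bb{P}^1$ and resolve its singularities without changing $M$. This gives a smooth projective variety $\overline M$ with a morphism $t\colon\overline M\to\bb{P}^1$ such that $t^{-1}(\bb{A}^1)=M$. Construct $\overline N$ in the same way, and apply Theorem~\ref{thm:factorization} to $\overline M\dashrightarrow\overline N$.

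Each $T_i$ maps to $\overline M$ or to $\overline N$, so the rational function $t$ is a morphism $T_i\to\bb{P}^1$. Let $W_i\subset T_i$ be the preimage of $\bb{A}^1$. It is proper and birational over $M$ for $i\le r$, and over $N$ for $i\ge r$. Put
$$
\Delta_i:=K_{W_i/M}\quad(i\le r),\qquad \Delta_i:=K_{W_i/N}\quad(i\ge r).
$$
The two definitions of $\Delta_r$ agree by Lemma~\ref{lem:K-equivalence}. Each $\Delta_i$ is effective and supported on $F_i$.

Two consecutive indices $i,i'$ are both at most $r$ or both at least $r$. If $\pi\colon W_{i'}\to W_i$ is the blow-up relating them, whose center may be empty, the chain rule therefore gives $\Delta_{i'}=\pi^*\Delta_i+K_{W_{i'}/W_i}$. By Lemma~\ref{lem:blow-up}, the class $\St(W_i,\Delta_i)$ does not depend on $i$. It equals $[M,t]$ for $i=0$ and $[N,t]$ for $i=l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:motivic}]
By Lemma~\ref{lem:graph}(1), in $\ExpM$ we have
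$$
[M,t]=[U,f]+[B\times\bb{A}^1,\pr_2]=[U,f],
$$
and likewise $[N,t]=[V,g]$. Now apply the homomorphism $\cc{K}\to\ExpM$ to Proposition~\ref{prop:classes}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lem}\label{lem:same-EMHS}
For every $k$, we have $\rr{H}^k(U,f)\simeq\Pi\,\cc{H}^kt_*\QH_M$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:graph}(1) gives a distinguished triangle
$$
f_!\QH_U\to t_!\QH_M\to\pr_{2!}\QH_{B\times\bb{A}^1}\xrightarrow{+1}.
$$
By base change, the third term is pulled back from a point. So its cohomology modules are constant, and so are those of its Verdier dual. Both $U$ and $M$ are smooth of dimension $n=\dim X$. Dualizing and applying $(-n)[-2n]$ therefore yields a morphism $t_*\QH_M\to f_*\QH_U$ whose cone has constant cohomology modules. The lemma follows by applying the exact functor $\Pi$ to the long exact sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
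By Proposition~\ref{prop:classes}, the element $[M,t]-[N,t]$ of $\KV$ is killed by a product $P$ of polynomials $1+\LL+\dots+\LL^{a-1}$. Hence $P$ kills $\chi[M,t]-\chi[N,t]$.

By (W1), the group $K_0(\rr{MHM}(\bb{A}^1))$ is free on the classes of simple objects and is graded by weight. The operator $\LL$ raises weights by $2$, and $P$ has constant term $1$. So multiplication by $P$ preserves the lowest-weight component of any non-zero element, and is injective. It follows that $\chi[M,t]=\chi[N,t]$.

Since $M$ is smooth and $t$ is projective, (W2) shows that the weight $k$ component of $\chi[M,t]$ is $(-1)^k[\cc{H}^kt_*\QH_M]$. The same holds for $N$. Thus the pure modules $\cc{H}^kt_*\QH_M$ and $\cc{H}^kt_*\QH_N$ have the same class. They are semisimple by (W1), so they are isomorphic. By Lemma~\ref{lem:same-EMHS}, applied to both pairs,
$$
\rr{H}^k(U,f)\simeq\Pi\,\cc{H}^kt_*\QH_M\simeq\Pi\,\cc{H}^kt_*\QH_N\simeq\rr{H}^k(V,g).
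$$
Taking filtered de Rham fibers gives $h^\alpha(U,f,k)=h^\alpha(V,g,k)$ for all $\alpha$.
\end{proof}

\end{document}
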